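# A short proof of the Kazhdan isomorphism for connected reductive groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganapathy extended Kazhdan's isomorphism of Hecke algebras over close local fields from split groups to all connected reductive groups. We give a short proof, using only Deligne's theorem on Galois groups and textbook facts about buildings and group schemes. The Hecke algebra of an Iwahori congruence subgroup is defined by relations of bounded degree. These relations are determined by which short words lie in the subgroup, and this does not change on passing to a close field. The proof covers every parahoric subgroup, gives an isomorphism over $\mathbb Z$, and needs only $(m+c)$-close fields at level $m$, with $c$ explicit.

## 1. Introduction

Two non-archimedean local fields $F,F'$ are *$l$-close* if we are given an isomorphism $\mathfrak o_F/\mathfrak p_F^l\cong\mathfrak o_{F'}/\mathfrak p_{F'}^l$. For large $l$, a connected reductive group $G$ over $F$ has a transfer $G'$ over $F'$, and the two groups share a standard apartment and a standard chamber $C$ (§2.2). For $x\in\overline C$ and $m\ge1$, let $K_{x,m}\subset G(F)$ be the kernel of reduction modulo $\mathfrak p_F^m$ for the parahoric group scheme of $x$. Primes denote the corresponding objects over $F'$. In a Hecke algebra $\mathcal H(G(F),K)$, the group $K$ has volume one.

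**Theorem.** *There is an integer $c$, given by (2) below and independent of $m$ and $F'$, with the following property. If $m\geq 1$ and $F'$ is $l$-close to $F$ with $l\ge m+c$, then for every $x\in\overline C$ there is an isomorphism of $\mathbb C$-algebras*
$$\mathcal H(G(F),K_{x,m})\xrightarrow{\ \sim\ }\mathcal H(G'(F'),K'_{x,m}).$$
*It takes characteristic functions of double cosets to characteristic functions of double cosets. Hence the Hecke algebras are isomorphic over $\mathbb Z$, and so over every coefficient ring.*

For a special vertex $x$, this contains Ganapathy's theorem [G22, Theorem 4.1]. There is no restriction on the residue characteristic or on the ramification of $G$.

**Previous work.** Kazhdan [Ka] treated split groups and Badulescu [Ba] inner forms of $\mathrm{GL}_n$. Ganapathy's proof of the general case follows Kazhdan's strategy. It uses:

- Bernstein's theorem that the Hecke algebra is finitely presented;
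- the Cartan decomposition of Haines and Rostami, and a volume computation in root groups;
- the congruence theorems for Néron models of tori [CY] and for parahoric group schemes [G19];
- compatible sections of the Kottwitz homomorphism, built from the classification of anisotropic groups.

The later variants of Li-Huerta [LH, Appendix A] (disconnected parahorics), Dhar [Dh] (other coefficients) and Das [Da] (metaplectic groups) also follow Kazhdan's strategy. For level $m=0$ and unramified groups, see Bartling and Ito [BI, Proposition 2.19].

A second method uses Howe's explicit presentation [Ho] at Iwahori congruence level. It gives $l=m$ for $\mathrm{GL}_n$ [Le] and for split groups [G15]. Ganapathy and He [GH] give an Iwahori–Matsumoto presentation for all groups. Their analogue of Howe's presentation requires a Tits group, which they show need not exist for ramified groups.

**What is new.** Our proof uses none of the four ingredients listed above, no Tits group and no case analysis. From [G19] and [G22] we take only the definition of $G'$ and the identification of apartments, which are needed to state the theorem. There are two steps.

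1. Relations of bounded degree define the Hecke algebra at Iwahori congruence level (Proposition 2).
2. A word of bounded length in stabilizers of faces of $C$ lies in $K_{x,m}$ if and only if the corresponding word lies in $K'_{x,m}$ (Proposition 5).

Positivity of the $L^2$ inner product then transfers the relations (§5), so we never have to choose representatives or match presentations. To my knowledge, the bound $l=m+c$ and the statement over $\mathbb Z$ are also new in this generality.

**Sources of ideas.** Section 3 is in the tradition of Iwahori–Matsumoto, [Ho] and [GH]. Lemma 1 has analogues for other filtrations in [SS, I.3.1] and [He, §4]. Lemmas 3 and 4 adapt the approximation and smoothening method of Chai and Yu [CY], working with points as Aubert and Varma [AV] do for tori. Realizing stabilizers as Galois-fixed points of hyperspecial groups is a standard device; see for example [PR]. The ring of congruent pairs in §4 is a two-field version of a ring in [LH].

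## 2. Setting

Write $\mathfrak o=\mathfrak o_F$ and let $\pi$ be a uniformizer. Let $\breve F$ be the completed maximal unramified extension, with integers $\breve{\mathfrak o}$ and Frobenius $\sigma$.

### 2.1. Standard facts

Buildings are reduced, and a subscript $y$ on a group of rational points denotes the stabilizer of $y$. We use Lang's theorem and the following facts.

**(B) Buildings** [BT, KP, Ro]. The building of $G$ over $F$ embeds equivariantly in the buildings over $\breve F$ and its finite Galois extensions. The group $G(F)$ is transitive on chambers, and $G(F)_y$ is transitive on the chambers whose closure contains $y$. An apartment contains every minimal gallery between two of its chambers. Among the chambers having a given panel, one is nearest to $C$, and all the others are exactly one step farther. Two minimal galleries with the same ends are connected by braid moves (Tits), each of which replaces a subgallery of length at most $6$.

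**(M) Models** [BT, KP]. For $y$ in the building over $F$, there is a smooth affine $\mathfrak o$-model $\mathcal G_y$ of $G$ with
$$\mathcal G_y(\breve{\mathfrak o})=\{g\in G(\breve F)_y:\ |\chi(g)|=1\text{ for all geometric characters }\chi\text{ of }G\}.$$
Its identity component is the parahoric group scheme, which depends only on the facet of $y$. For $m\ge1$ the two schemes have the same congruence subgroups $K_{y,m}\subset G(F)$ and $\breve K_{y,m}\subset G(\breve F)$. If $y\in C$ and $x\in\overline C$, then $K_{y,m}\subset K_{x,m}$, and both groups fix $\overline C$ pointwise.

**(E) Extension principle** [BT, 1.7]. Let $\mathcal X,\mathcal Y$ be smooth affine schemes over $\mathfrak o$ or $\breve{\mathfrak o}$. A morphism of generic fibres extends to $\mathcal X\to\mathcal Y$ if it maps $\mathcal X(\breve{\mathfrak o})$ into $\mathcal Y(\breve{\mathfrak o})$.

**(O) Open cell** [CGP, 2.1.8]. Let $\lambda$ be a cocharacter of a smooth affine group scheme $\mathcal G$. The points $g$ for which $t\mapsto\lambda(t)g\lambda(t)^{-1}$ extends to $t=0$ form a smooth closed subgroup $\mathcal P(\lambda)$. Those with limit $1$ form a smooth closed subgroup $\mathcal U(\lambda)$. Multiplication $\mathcal U(-\lambda)\times\mathcal P(\lambda)\to\mathcal G$ is an open immersion.

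**(N) Néron smoothening** [BLR, 3.2, 3.3, and 7.1, Lemma 4]. Let $\mathcal X=\operatorname{Spec}A$ be a flat group scheme of finite type over $\breve{\mathfrak o}$ with smooth generic fibre. Its *defect* is the length of the torsion in its cotangent module along the unit section. It is smooth if and only if the defect is zero. Put
$$A^+=A\big[\,f/\pi:\ f\in A,\ f(\mathcal X(\breve{\mathfrak o}))\subset\pi\breve{\mathfrak o}\,\big].$$
Then $\operatorname{Spec}A^+$ is again such a group scheme, with the same generic fibre and the same $\breve{\mathfrak o}$-points. If $\mathcal X$ is smooth then $A^+=A$; otherwise the defect drops by at least one.

### 2.2. The transfer

We recall the construction of [G19], summarized in [G22, §1.3].

Let $\mathbf G$ be the pinned split group over $\mathbb Z$ with the root datum of $G$. Let $\mathbf T$ be its maximal torus and $\Phi$ its set of roots. The quasi-split inner form of $G$ is given by a pinned action $\theta$ of $\operatorname{Gal}(L/F)$ on $\mathbf G$, for a finite Galois extension $L/F$.

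Put $E=L\breve F$, with integers $O$ and uniformizer $\varpi$. Put $\Gamma=\operatorname{Gal}(E/\breve F)$ and $e=|\Gamma|$. Let $W$ be the group of automorphisms of $E$ that extend an integer power of $\sigma$, so that $W/\Gamma=\sigma^{\mathbb Z}$. The inner twist defining $G$ is given by a $\Gamma$-fixed element
$$b=\Big(\prod_{\gamma\in\Gamma}(\theta_\gamma\eta)(\gamma\varpi)\Big)\,\nu\ \in\ \mathbf G_{\rm ad}(E).\tag{1}$$
Here $\eta\in X_*(\mathbf T_{\rm ad})$, and $\nu\in N_{\mathbf G}(\mathbf T)(\mathbb Z)$ is the Tits lift of a Weyl group element. They are chosen so that $b$ preserves a $\sigma$-stable alcove of the quasi-split group over $\breve F$.

Let $W$ act on $\mathbf G(E)$ as follows: $\gamma\in\Gamma$ acts by $\theta_\gamma\circ\gamma$, and a lift $w$ of $\sigma$ acts by $\operatorname{Ad}(b)\circ\theta_w\circ w$. Then
$$G(\breve F)=\mathbf G(E)^\Gamma,\qquad G(F)=\mathbf G(E)^W .$$
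Identify the apartment of $\mathbf T$ over $E$ with $V=X_*(\mathbf T_{\rm ad})\otimes\mathbb R$, so that $\mathbf G(O)$ fixes $0$ and $\mu(\varpi)$ translates by $-\mu/e$. The standard apartment of $G$ is $V^W$, and $C\subset V^W$ is the chamber cut out by the chosen alcove.

Choose an integer $u\ge1$ such that the upper ramification group $\operatorname{Gal}(L/F)^u$ is trivial. Let $F'$ be $l$-close to $F$, and put $n=l-u-1$, assumed positive. Deligne's theorem [De, 2.8, 3.4.1, 3.5] (see also [AV, §2.2]) gives a Galois extension $L'/F'$ and identifies $(W,\Gamma,\sigma)$ with $(W',\Gamma',\sigma')$. It also gives a $W$-equivariant ring isomorphism
$$\iota:O/\pi^{n+1}\xrightarrow{\ \sim\ }O'/\pi'^{\,n+1}$$
carrying $\breve{\mathfrak o}/\pi^{n+1}$ onto $\breve{\mathfrak o}'/\pi'^{\,n+1}$. (Deligne works modulo $\varpi^{\psi_{L/F}(l)}$, and the Herbrand function satisfies $\psi_{L/F}(l)\ge e(l-u)$.) Choose uniformizers $\pi',\varpi'$ corresponding to $\pi,\varpi$ under $\iota$.

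The group $G'$ is defined by the same $\mathbf G,\theta,\eta,\nu$, with $E',\varpi'$ in place of $E,\varpi$. The action of $W$ on $V$ is unchanged, so $G'$ has the same apartment $V^W$. It also has the same walls [G19, Proposition 4.4]. Indeed, the walls in $V^\Gamma$ depend only on the action of $\Gamma$ on $\Phi$ [BT, 4.2.21], and those in $V^W$ are their traces.

Changing $\varpi$ or enlarging $L$ multiplies $b$ by an element of the parahoric subgroup of the torus $\mathbf T_{\rm ad}(E)^\Gamma$. By Lang's theorem, this change is undone by conjugating with another element of that subgroup, which acts trivially on $V$. So these choices do not affect $G$, $G'$ or the identification of their apartments.

### 2.3. The constant

Let $Y$ be the finite set of barycentres of the faces of $C$, including the barycentre $y_C$ of $C$ itself. These are rational points of $V$. Enlarge $L$ once and for all, before choosing $u$ and $F'$, so that $eY\subset X_*(\mathbf T_{\rm ad})$. For $y\in Y$, the element $\tau_y=(-ey)(\varpi)\in\mathbf T_{\rm ad}(E)$ then takes $0$ to $y$.

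Fix a closed embedding $\mathbf G\subset\mathrm{SL}_N$ over $\mathbb Z$ with $\mathbf T$ diagonal. For $x,y\in Y$, conjugation by $\tau_x^{-1}\tau_y$ multiplies each matrix entry by a fixed power $\varpi^j$. Choose an integer $a\ge0$ with $|j|\le ea$ for all these exponents. Define $h$ by $\operatorname{Tr}_{E/\breve F}(O)=\pi^h\breve{\mathfrak o}$, and put
$$d=\max(6,|\Phi|/2),\qquad\delta=eh\dim G,\qquad c=u+1+2h+\delta+6da.\tag{2}$$
From now on $l\ge m+c$, that is,
$$n\ge m+2h+\delta+6da.\tag{3}$$
Since $\iota$ commutes with the trace and $n>h$, we have $h'=h$. All the arguments below are therefore symmetric in $F$ and $F'$.

## 3. Short relations define the Hecke algebra

This section involves only one field. We regard Hecke algebras as convolution algebras of bi-invariant measures. Let $\varepsilon_K$ be the Haar probability measure of a compact open subgroup $K$, and $[g]$ the point mass at $g$. Put
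$$J=K_{y_C,m},\qquad H=\mathcal H(G(F),J),\qquad t_g=\varepsilon_J[g]\varepsilon_J .$$
The $t_g$, one for each double coset, form a basis of $H$. We have $t_gt_s=\int_Jt_{gjs}\,dj$, the integral being a finite sum. The *length* $\ell(g)$ is the gallery distance from $C$ to $gC$. Elements of length zero normalize $J$.

**Lemma 1.** *If $\ell(s)\le1$ and $\ell(gs)=\ell(g)+\ell(s)$, then $t_gt_s=t_{gs}$.*

*Proof.* We may assume $\ell(s)=1$. It suffices to prove
$$J\subset(g^{-1}Jg)(sJs^{-1}),\tag{4}$$
since then $gJs\subset JgsJ$.

The chambers $g^{-1}C$, $C$, $sC$ lie in this order on a minimal gallery. So they lie in the apartment of a maximal split torus $S$, and the first two are on the same side of the wall between the last two. Choose a line of rational direction that meets $g^{-1}C$ and the interior of the panel between $C$ and $sC$. It contains, in order, points $y_1\in g^{-1}C$, $y_2\in C$ and $y_3\in sC$. Choose $\lambda\in X_*(S)$ such that $\lambda(\pi)^{-1}$ translates along this line in the direction from $y_2$ to $y_3$. By (E), $\lambda$ extends to a cocharacter of $\mathcal G_{y_2}$, and we apply (O) to it.

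If $p\in\mathcal P(\lambda)(\breve{\mathfrak o})$, then $\lambda(\pi)^ip\lambda(\pi)^{-i}\in\mathcal G_{y_2}(\breve{\mathfrak o})$ for all $i\ge0$. So $p$ fixes all the points $\lambda(\pi)^{-i}y_2$, and by convexity it fixes $y_3$. By (E), the inclusion of generic fibres extends to $\mathcal P(\lambda)\to\mathcal G_{y_3}$. In the same way we obtain $\mathcal U(-\lambda)\to\mathcal G_{y_1}$.

By (O), each element of $J=K_{y_2,m}$ is a product of an $\mathfrak o$-point of $\mathcal U(-\lambda)$ and one of $\mathcal P(\lambda)$, both trivial modulo $\pi^m$. These factors lie in $K_{y_1,m}=g^{-1}Jg$ and $K_{y_3,m}=sJs^{-1}$ respectively. This proves (4). ∎

**Proposition 2.** *Let $(g_r)_{r\in R}$ be a family of elements of $G(F)$ of length at most $d$ that includes every element of length at most one. Let $\mathbb C\langle R\rangle$ be the free associative algebra on $R$. Then the homomorphism*
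$$p:\mathbb C\langle R\rangle\to H,\qquad r\mapsto t_{g_r},$$
*is surjective, and its kernel is generated as a two-sided ideal by its elements of degree at most $d$.*

*Proof.* Let $\widetilde H$ be the quotient of $\mathbb C\langle R\rangle$ by the ideal that those elements generate. The image of $r$ in $\widetilde H$ depends only on $g_r$; call it $T_{g_r}$.

Let $\ell(g)=k\ge1$. A *reduced word* for $g$ is a factorization $g=s_1\cdots s_k$ into elements of length one. Every minimal gallery from $C$ to $gC$ has the form $C,\,s_1C,\,s_1s_2C,\dots$ for some reduced word. By Lemma 1, $t_g=t_{s_1}\cdots t_{s_k}$. So $p$ is surjective.

The product $T_{s_1}\cdots T_{s_k}$ does not change when a block of at most six consecutive letters is replaced by another reduced word for the same element. Such replacements connect any two reduced words for $g$. Indeed, two words with the same gallery are connected by moves $(s_i,s_{i+1})\mapsto(s_i\omega,\omega^{-1}s_{i+1})$ with $\ell(\omega)=0$, and the galleries are connected by braid moves.

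We may therefore define $T_g=T_{s_1}\cdots T_{s_k}$. This agrees with the earlier notation because $\ell(g_r)\le d$. For $\ell(\omega)=0$, relations of degree two give $T_\omega T_g=T_{\omega g}$ and $T_gT_\omega=T_{g\omega}$. Also $T_j=1$ for $j\in J$. Thus $T_g$ depends only on $JgJ$, and Lemma 1 holds with $T$ in place of $t$.

Since $T_g$ maps to $t_g$, it remains to show that the $T_g$ span $\widetilde H$. For this it suffices to put $T_gT_s$ in their span when $\ell(s)=1$ and $\ell(gs)\le\ell(g)$.

Let $\Pi$ be the common panel of $gC$ and $gsC$, and let $g_1C$ be the chamber with panel $\Pi$ that is nearest to $C$. It is not $gC$, so $g=g_1s_1$ with $\ell(s_1)=1$ and $T_g=T_{g_1}T_{s_1}$. Each $j\in J$ fixes $\overline C$ pointwise, so $\Pi$ is a panel of $gjsC$. Hence $\ell(s_1js)\le1$ and $\ell(gjs)=\ell(g_1)+\ell(s_1js)$. Using a relation of degree two, we obtain
$$T_gT_s=T_{g_1}T_{s_1}T_s=\int_JT_{g_1}T_{s_1js}\,dj=\int_JT_{gjs}\,dj.\qquad∎$$

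## 4. Short words agree over close fields

### 4.1. Congruent pairs

For $1\le k\le n+1$, let $\mathcal O_k\subset O\times O'$ be the ring of pairs that correspond under $\iota$ modulo $\pi^k$. It is a $W$-stable local subring of $E\times E'$. When working with pairs, we write $\pi,\varpi,\tau_y$ for $(\pi,\pi'),(\varpi,\varpi'),(\tau_y,\tau_y')$. Dividing a congruence by $\pi^j$ gives the following rule.

**(D)** *If $0\le j<k$, $\pi^j\xi\in\mathcal O_k$, and one component of $\xi\in E\times E'$ is integral, then $\xi\in\mathcal O_{k-j}$.*

In particular $\varpi^e/\pi$ and $w(\varpi)\varpi^{e-1}/\pi$ are units of $\mathcal O_n$, for $w\in W$. Hence so is $w(\varpi)/\varpi$.

For $y\in Y$, let $\mathbf G_y=\tau_y\mathbf G\tau_y^{-1}$ be the integral model obtained by transport of structure. Let $\Lambda$ be the lattice of central cocharacters of $\mathbf G$. In the split group $\mathbf G(E)$ the stabilizer of $0$ is $\Lambda(\varpi)\times\mathbf G(O)$, so
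$$\mathbf G(E)_y=\Lambda(\varpi)\times\mathbf G_y(O).$$
A central cocharacter that pairs to zero with all characters of $\mathbf G$ is zero. So (M) gives
$$\mathcal G_y(\breve{\mathfrak o})=\mathbf G_y(O)^\Gamma.\tag{5}$$

For $1\le k\le n$ put
$$P_{y,k}=\Lambda(\varpi)\times\mathbf G_y(\mathcal O_k)\ \subset\ \mathbf G(E)_y\times\mathbf G(E')_y .$$
This is an open subgroup. Both of its projections are surjective, because $\mathbf G$ is smooth.

The groups $\mathbf G_y(\mathcal O_k)$ and $P_{y,k}$ are $W$-stable. To see this, use (1) and the fact that $w(\varpi)/\varpi\in\mathcal O_n^\times$ for all $w$. They show that the action of $w$ on $\mathbf G(E\times E')$, conjugated by $\tau_y^{-1}$, has the form
$$\operatorname{Ad}(\mu(\varpi)\zeta)\circ\rho\circ w,\qquad\mu\in X_*(\mathbf T_{\rm ad}),\quad\zeta\in\mathbf T_{\rm ad}(\mathcal O_n),\quad\rho\in\operatorname{Aut}_{\mathbb Z}(\mathbf G,\mathbf T),$$
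where the last $w$ acts on coefficients. Since $w$ fixes $y$, this map fixes $0\in V$, so $\mu=0$. Thus $W$ acts semilinearly on the model $\mathbf G_y$ and preserves $\mathbf G_y(\mathcal O_k)$. It also maps $\Lambda(\varpi)$ into $\Lambda(\varpi)\mathbf T(\mathcal O_n)\subset P_{y,k}$.

### 4.2. Galois descent

If $M$ is an $O$-module with semilinear $\Gamma$-action, its Tate cohomology is a module over $\widehat H^0(\Gamma,O)=\breve{\mathfrak o}/\pi^h$. Therefore
$$\pi^h\,\widehat H^i(\Gamma,M)=0\quad\text{for all }i.\tag{6}$$
If $M$ has finite length and a semilinear $W$-action, then $\sigma-1$ is surjective on $M^\Gamma$ by Lang's theorem. By inflation and restriction, $H^1(W,M)$ embeds in $H^1(\Gamma,M)$, so $\pi^h$ kills it too.

**Lemma 3.** *Let $\Delta$ be $\Gamma$ or $W$, and let $y\in Y$. Then $P_{y,n-h}^\Delta$ projects onto both $\mathbf G(E)_y^\Delta$ and $\mathbf G(E')_y^\Delta$.*

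*Proof.* By symmetry it suffices to treat the first projection. Let $U_k$ be the kernel of $\mathbf G_y(O')\to\mathbf G_y(O'/\pi'^k)$. Lift $g\in\mathbf G(E)_y^\Delta$ to $(g,g')\in P_{y,n}$. The cocycle $z_w=g'^{-1}w(g')$ of $\Delta$ satisfies $(1,z_w)\in P_{y,n}$, so it takes values in $U_n$.

Suppose that a cocycle $z$ takes values in $U_k$, with $k>2h$. The groups $U_k/U_{k+h+1}$ and $U_{k-h}/U_{k+1}$ are equivariantly identified with $\operatorname{Lie}(\mathbf G_{y,O'})/\pi'^{\,h+1}$, by subtracting $1$ and dividing by $\pi'^k$ and $\pi'^{\,k-h}$ respectively. The natural map from the first group to the second becomes multiplication by $\pi'^h$, which kills $H^1$. So there is $v_k\in U_{k-h}$ such that the cocycle $v_k^{-1}z_w\,w(v_k)$ takes values in $U_{k+1}$.

Iterate, starting from $k=n>2h$. The product $v=v_nv_{n+1}\cdots$ converges in $U_{n-h}$, and $g'v$ is fixed by $\Delta$. The pair $(g,g'v)$ is the required lift. ∎

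### 4.3. Congruence subgroups

Under wild ramification, $\breve K_{y,m}$ need not be the intersection of $G(\breve F)$ with the $m$-th congruence subgroup of $\mathbf G_y(O)$. The next lemma handles this.

**Lemma 4.** *Let $y\in Y$, $m+\delta\le k\le n-h$, and $(g,g')\in Q:=\mathbf G_y(\mathcal O_k)^\Gamma$. Then $g\in\breve K_{y,m}$ if and only if $g'\in\breve K'_{y,m}$.*

*Proof.* Put $X=\mathcal G_y(\breve{\mathfrak o})$. By (5) and Lemma 3, $Q$ projects onto both $X$ and $X'$.

Let $\operatorname{Spec}A_0$ be the schematic closure of $G_{\breve F}$ in the Weil restriction $\operatorname{Res}_{O/\breve{\mathfrak o}}\mathbf G_y$. Its group of $\breve{\mathfrak o}$-points is $X$. The algebra $A_0$ is generated by the following functions of $g$: the coordinates of the matrix entries of $\tau_y^{-1}g\tau_y$ in the basis $1,\varpi,\dots,\varpi^{e-1}$ of $O$ over $\breve{\mathfrak o}$. Put $A_{i+1}=A_i^+$, as in (N).

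*Step 1: $A_\delta$ is the coordinate ring of $\mathcal G_y$ over $\breve{\mathfrak o}$.* The cotangent module of the Weil restriction is $M=\operatorname{Hom}_{\breve{\mathfrak o}}(\operatorname{Lie}\mathbf G_y,\breve{\mathfrak o})$. It is a free $O$-module of rank $\dim G$ with semilinear $\Gamma$-action. Since $\Gamma$ acts trivially on $\operatorname{Spec}A_0$, the cotangent module of $\operatorname{Spec}A_0$ is a quotient of the coinvariants $M_\Gamma$.

Both $M_\Gamma$ and this quotient have $\breve{\mathfrak o}$-rank $\dim G$. So the torsion of $M_\Gamma$, which is $\widehat H^{-1}(\Gamma,M)$, maps onto the torsion of the quotient. It has at most $e\dim G$ generators and is killed by $\pi^h$, by (6). Thus $\operatorname{Spec}A_0$ has defect at most $\delta$. By (N), $\operatorname{Spec}A_\delta$ is smooth, and by (E) it equals $\mathcal G_y\otimes\breve{\mathfrak o}$. The same holds over $F'$.

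*Step 2: for $0\le i\le\delta$ and $f\in A_i$, there is $f'\in A_i'$ such that the pair $(f,f')$ maps $Q$ into $\mathcal O_{k-i}$.* The functions $f$ that have such a partner form a ring containing the constants. So it suffices to treat generators.

For $i=0$, pair each coordinate function with the same coordinate over $F'$. This works because $\iota$ respects the bases and the coefficient rings.

For the inductive step, let $f\in A_i$ have partner $f'$, and suppose $f(X)\subset\pi\breve{\mathfrak o}$. Since $Q\to X'$ is onto, $f'(X')\subset\pi'\breve{\mathfrak o}'$. So $f'/\pi'\in A'_{i+1}$, and by (D) it is a partner of $f/\pi$. This completes Step 2.

Now suppose $g'\in\breve K'_{y,m}$, and let $f\in A_\delta$ have partner $f'$. Then $f'(g')\equiv f'(1)\pmod{\pi'^m}$. Since $k-\delta\ge m$, it follows that $f(g)\equiv f(1)\pmod{\pi^m}$. As $f$ is arbitrary, Step 1 gives $g\in\breve K_{y,m}$. The converse is symmetric. ∎

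### 4.4. Words

For $y\in Y$ put
$$R_y=P_{y,n-h}^W\ \subset\ G(F)_y\times G'(F')_y .$$
This is a closed subgroup. By Lemma 3 it projects onto both factors.

**Proposition 5.** *Let $(g,g')$ be a product of at most $6d$ elements of $\bigcup_{y\in Y}R_y$, and let $x\in Y$. Then $g\in K_{x,m}$ if and only if $g'\in K'_{x,m}$.*

*Proof.* By symmetry, suppose $g\in K_{x,m}$. Collecting the central factors, write
$$(g,g')=\lambda(\varpi)\cdot\tau_x\xi\tau_x^{-1},\qquad\lambda\in\Lambda,$$
where $\xi$ is a product of at most $6d$ elements of the groups $\operatorname{Ad}(\tau_x^{-1}\tau_y)\,\mathbf G(\mathcal O_{n-h})$. Every character of $\mathbf G$ takes unit values on $g$ and on $\xi$, so $\lambda=0$. By (5), the first component of $\xi$ is then an integral matrix.

By the choice of $a$, and because $\varpi^e/\pi\in\mathcal O_n^\times$, the matrix $\pi^{6da}\xi$ has entries in $\mathcal O_{n-h}$. By (D), $\xi$ has entries in $\mathcal O_k$ for $k=n-h-6da$. Since $\mathbf G$ is closed in the space of matrices, $(g,g')\in\mathbf G_x(\mathcal O_k)$. This pair is $W$-fixed, and $k\ge m+\delta$ by (3). Lemma 4 gives $g'\in\breve K'_{x,m}\cap G'(F')=K'_{x,m}$. ∎

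## 5. Proof of the theorem

Since $K_{x,m}$ depends only on the facet of $x$, we may assume $x\in Y$. For each $y\in Y$ consider the compact group
$$D_y=R_{y_C}\cap(K_{y,m}\times K'_{y,m}).$$
It projects onto both $K_{y,m}$ and $K'_{y,m}$. Indeed, an element of either group fixes $y_C$, so it lifts to $R_{y_C}$, and the lift lies in $D_y$ by Proposition 5. Therefore the Haar probability measure of $D_y$ projects to those of $K_{y,m}$ and $K'_{y,m}$.

**Iwahori congruence level.** Let $R=\bigcup_{y\in Y}R_yR_{y_C}$. By (B), its first projection consists of the $g$ for which $C$ and $gC$ have a common face. This set includes all elements of length at most one. Its elements have length at most $|\Phi|/2\le d$, since at most $|\Phi|/2$ walls of an apartment pass through one point. The same holds for the second projection. So Proposition 2 applies to both homomorphisms
$$p:\mathbb C\langle R\rangle\to H,\quad(g,g')\mapsto t_g,\qquad\qquad p':\mathbb C\langle R\rangle\to H',\quad(g,g')\mapsto t_{g'}.$$

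The $L^2$ inner product on $H$ is $\langle f_1,f_2\rangle=(f_2^*f_1)(J)$, where $*$ is the antilinear anti-involution with $t_g^*=t_{g^{-1}}$. Thus $\langle t_{g_1}\cdots t_{g_i},\,t_{s_1}\cdots t_{s_k}\rangle$ is the probability that
$$s_k^{-1}j_1\cdots s_1^{-1}j_k\;g_1j_{k+1}\cdots g_ij_{k+i}\ \in\ J,\tag{7}$$
where the $j$'s are independent and Haar distributed in $J$.

Suppose that $i,k\le d$ and that the $g$'s and $s$'s are first components of given elements of $R$. Draw the $j$'s as first components of independent Haar distributed elements of $D_{y_C}$. The word in (7) is then the first component of a product of at most $3(i+k)\le6d$ elements of $\bigcup_yR_y$. By Proposition 5, it lies in $J$ exactly when the second component lies in $J'$. So the inner product equals its counterpart in $H'$.

By sesquilinearity,
$$\|p(f)\|=\|p'(f)\|\qquad\text{for all }f\in\mathbb C\langle R\rangle\text{ of degree at most }d.$$
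Hence $\ker p$ and $\ker p'$ have the same elements of degree at most $d$. By Proposition 2 they are equal. We obtain an algebra isomorphism
$$\phi:H\xrightarrow{\ \sim\ }H',\qquad\phi(t_g)=t_{g'}\quad\text{for }(g,g')\in R.$$

**Level $K=K_{x,m}$.** Since $J\subset K$, we have $\mathcal H(G(F),K)=\varepsilon_KH\varepsilon_K$. Averaging the identity $\phi(t_g)=t_{g'}$ over $D_x\subset R$ gives $\phi(\varepsilon_K)=\varepsilon_{K'}$. So $\phi$ restricts to an algebra isomorphism
$$\mathcal H(G(F),K)\xrightarrow{\ \sim\ }\mathcal H(G'(F'),K').$$
This already proves [G22, Theorem 4.1].

**Double cosets.** By Lemma 1, every $t_g$ is a product of generators, so $\phi(t_g)$ is a convolution of probability measures. Hence $\phi$ preserves probability measures, and by symmetry so does $\phi^{-1}$.

The probability measures in $\mathcal H(G(F),K)$ form a convex set whose extreme points are the measures $\mu_g=\varepsilon_K[g]\varepsilon_K$. So $\phi$ maps the basis $\{\mu_g\}$ onto the corresponding basis over $F'$. The coefficient of $\varepsilon_K$ in $\mu_s\mu_g$ is $|KgK/K|^{-1}$ if $KsK=Kg^{-1}K$, and is zero otherwise. Therefore $\phi$ also preserves the numbers $|KgK/K|$. Since $\mathbf 1_{KgK}=|KgK/K|\,\mu_g$, it takes characteristic functions of double cosets to characteristic functions of double cosets. ∎

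**Remark.** By Lemma 3 and Proposition 5, $R_x$ induces a group isomorphism $G(F)_x/K\cong G'(F')_x/K'$, and $\phi$ extends it. So, as in Kazhdan's construction, the bijection of double cosets is equivariant for left and right translation by these groups. The isomorphism in [G22] is defined using chosen sections of the Kottwitz homomorphism, and we do not claim that it equals ours for a given choice.
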